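\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[british]{babel}

\newcommand{\E}{\mathds{E}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\R}{\mathds{R}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\X}{\boldsymbol{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bfseries Large Stars of Empty Simplices by Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree of a finite set in $\R^d$ is the largest number of its empty simplices that share a facet. Reitzner and Temesvari proved, by Poisson approximation, that the expected degree of $n$ independent uniform points in a convex body has order $n$. We prove their theorem in half a page, using only a grid and linearity of expectation. A second, independent argument shows that the expected degree is at least $10^{-4}(n-d)$ for every convex body in every dimension $d\geq2$, and that it is $(1-o(1))n$ for $d\geq3$.
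\end{abstract}

\section{Introduction and main results}

Let $d\geq2$ and $n\geq d+1$, and consider a set $X$ of $n$ points in general position in $\R^d$. We write $[\,\cdot\,]$ for the convex hull and $\lambda_d$ for volume. A simplex with vertices in $X$ is \emph{empty} if its interior misses $X$. A $d$-element set $B\subset X$ is called a \emph{base}, and the empty simplices $[B,z]$ with $z\in X\setminus B$ form its \emph{star}. Their number is the degree $\deg_d(B;X)$ of the base, and the degree of $X$ is
\[
\deg_d(X)=\max_B\,\deg_d(B;X)\leq n-d .
\]

B\'ar\'any conjectured that in the plane $\deg_2(X)$ must tend to infinity with $n$. The problem first appeared in print in a paper of Erd\H{o}s \cite{Er92}. B\'ar\'any and K\'arolyi \cite{BK01} obtained $\deg_2(X)\geq10$ for large $n$, while a construction of B\'ar\'any and Valtr \cite{BV04} gives sets of degree $O(\sqrt n)$.

Random sets have much larger stars. Throughout, $K\subset\R^d$ is a convex body and $\X_n$ consists of $n$ independent points, each uniformly distributed in $K$. B\'ar\'any, Marckert and Reitzner \cite{BMR13} bounded $\E\deg_2(\X_n)$ from below by a multiple of $n/\ln n$, and Temesvari \cite{Te18} carried this over to all dimensions. The correct order was found by Reitzner and Temesvari \cite[Theorem 1.1]{RT}.

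\begin{theorem}[Reitzner and Temesvari]\label{th:main}
For every convex body $K\subset\R^d$ there is a constant $c(d,K)>0$ such that, for all $n\geq d+1$,
\[
c(d,K)\,n\leq\E\deg_d(\X_n)\leq n .
\]
\end{theorem}

Our main purpose is to give a short proof of this theorem. From \cite{BMR13,Te18,RT} we take the idea of adding up the degrees of bases whose diameter has order $n^{-1/(d-1)}$. The difficulty is to pass from this sum to its largest term. In \cite{RT} this is done on the event that there is exactly one small base, so one has to control how that event interacts with the emptiness of a simplex. This requires asymptotics for the number of small bases, integral estimates for overlapping bases, and the Poisson limit theorem of Barbour and Eagleson \cite{BE84}, applied to a conditioned sample.

We use only bases that lie in one cell of a grid, and we do not require that there be just one. Instead we subtract $n-d$ from the sum for every pair of such bases, as in Bonferroni's inequality. Emptiness then enters only the sum, and multiplicity only the correction. Since the cells are disjoint, bases never overlap, and both expectations can be estimated at sight. (A coarser grid is used in \cite{BMR13,Te18} for a different purpose, to show that the degree diverges in probability.) The complete proof is Section~\ref{sec:main}.

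In the second part of the paper we ask how large the constant is. A different argument, which looks for flat bases instead of small ones, proves Theorem~\ref{th:main} once more and removes the dependence on $K$ and $d$.

\begin{theorem}\label{th:abs}
For every $d\geq2$, every convex body $K\subset\R^d$ and every $n\geq d+1$,
\[
10^{-4}(n-d)\leq\E\deg_d(\X_n)\leq n-d .
\]
\end{theorem}

From dimension three on, the same method shows that the largest star uses almost all points.

\begin{theorem}\label{th:sharp}
If $d\geq3$, then $n^{-1}\,\E\deg_d(\X_n)\to1$ as $n\to\infty$, for every convex body $K\subset\R^d$.
\end{theorem}

\begin{remark}
To our knowledge Theorems~\ref{th:abs} and~\ref{th:sharp} are new. We have not optimized the constant $10^{-4}$. For the disc, \cite{RT} gives the better asymptotic constant $\frac12e^{-3/2}$.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

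Only the lower bound needs proof. Scale $K$ to have volume one, and let $D\geq1$ be its diameter. Fix a cube contained in $K$, of volume $a\in(0,1]$. Put $m=\lceil(8D^dn)^{1/(d-1)}\rceil$ and partition the cube into $m^d$ equal cubical \emph{cells}. Each has volume $p=am^{-d}$ and diameter at most $D/m$. Hence, if $B$ consists of $d$ points of a cell $Q$ and $z\in K$, then
\begin{equation}\label{eq:vol}
\lambda_d\bigl(Q\cup[B,z]\bigr)\leq(D/m)^d+(D/m)^{d-1}D\leq\frac1{4n}.
\end{equation}
Since $8D^dn\leq m^{d-1}\leq2^{d+2}D^dn$ and $(n/d)^d\leq\binom nd\leq n^d$, the number
\begin{equation}\label{eq:mu}
\mu=m^d\binom ndp^d=\binom nd\Bigl(\frac a{m^{d-1}}\Bigr)^d
\qquad\text{satisfies}\qquad
\Bigl(\frac a{2^{d+2}dD^d}\Bigr)^d\leq\mu\leq1 .
\end{equation}

Call a cell \emph{full} if it contains exactly $d$ points of $\X_n$. Let $N$ be the number of full cells, and let $S$ be the sum of the degrees of the $N$ bases that they contain. Then
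\begin{equation}\label{eq:key}
\deg_d(\X_n)\geq S-(n-d)\binom N2 .
\end{equation}
This is trivial for $N=0$. Otherwise one term of $S$ is at most $\deg_d(\X_n)$, and each of the other $N-1\leq\binom N2$ terms is at most $n-d$.

To estimate $\E S$, choose a cell $Q$, the indices of a base $B$, and the index of a further point $z$. There are $m^d\binom nd(n-d)$ choices. A choice contributes one to $S$ if $B\subset Q$, the point $z$ avoids $Q$, and the remaining $n-d-1$ points avoid $Q\cup[B,z]$. Exposing the points in this order and using \eqref{eq:vol}, we see that this has probability at least $p^d(1-\frac1{4n})^{n-d}\geq\frac34p^d$. Thus $\E S\geq\frac34(n-d)\mu$.

If two given cells are both full, they contain disjoint bases. By the union bound this has probability at most $\binom nd^2p^{2d}$. Thus $\E\binom N2\leq\frac12\mu^2\leq\frac12\mu$.

Taking expectations in \eqref{eq:key} gives
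\[
\E\deg_d(\X_n)\geq\frac\mu4\,(n-d)\geq\frac{\mu}{4(d+1)}\,n ,
\]
and the lower bound for $\mu$ in \eqref{eq:mu} does not depend on $n$. \qed

\section{Proof of Theorem \ref{th:abs} and Theorem \ref{th:sharp}}

\subsection{Preliminaries}

We call a set $B$ of $d$ points of $K$ \emph{$v$-thin in $K$} if $\lambda_d([B,z])\leq v\lambda_d(K)$ for all $z\in K$. We need one lemma to find a thin base and another to estimate its degree.

The $(d-2)$-flats through $d-2$ given points form a two-parameter family, whatever the dimension. The first lemma uses this to turn the search for a thin base into the ordinary birthday problem. Lowering the dimension by projecting from some of the vertices is the device used by Zakharov \cite{Za} for Heilbronn's problem. The choice of coordinates by a maximal determinant is that of Auerbach's lemma.

\begin{lemma}\label{le:colour}
Let $F$ be a set of $d-2$ affinely independent points of $K$, and let $m$ be a positive integer. There is a measurable colouring of $K\setminus F$ with $6m^2$ colours such that $F\cup\{x,y\}$ is $(8/m)$-thin in $K$ whenever $x\neq y$ have the same colour.
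\end{lemma}

\begin{proof}
Choose $w_1,w_2,w_3\in K$ so that $T=[F,w_1,w_2,w_3]$ has maximal volume. Then $0<\lambda_d(T)\leq\lambda_d(K)$. For $x\in K$ let $\bar x\in\R^3$ consist of the barycentric coordinates of $x$ with respect to $T$ that belong to $w_1,w_2,w_3$. We have
\begin{equation}\label{eq:det}
\lambda_d([F,x,y,z])=|\det(\bar x,\bar y,\bar z)|\,\lambda_d(T).
\end{equation}
Taking for $y,z$ two of the $w_i$, we conclude from maximality that $\bar x\in[-1,1]^3$. So $\bar x=r_xu_x$ with $0\leq r_x\leq1$ and $u_x$ on the boundary of this cube; if $\bar x=0$, let $u_x$ be a fixed vertex. Partition the boundary into $6m^2$ squares of side $2/m$, and colour $x$ by the square containing $u_x$.

If $x$ and $y$ have the same colour, then one coordinate of $u_y-u_x$ vanishes and the other two have modulus at most $2/m$. Therefore, for all $z\in K$,
\[
|\det(\bar x,\bar y,\bar z)|\leq|\det(u_x,u_y-u_x,\bar z)|\leq4\cdot\frac2m ,
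\]
because at most four of the six terms of the last determinant are nonzero. Now apply \eqref{eq:det}.
\end{proof}

The second lemma rests on the fact that the first thin base stays the first when a point outside it is deleted. Leaving out one point in this way is familiar from Efron's identity \cite{Ef65} and from the sampling lemma of G\"artner and Welzl \cite{GW01}.

\begin{lemma}\label{le:delete}
Let $X=F\cup\{Y_1,\dots,Y_k\}$, where $F\subset K$ is a fixed, possibly empty set of fewer than $d$ affinely independent points, the $Y_j$ are independent and uniform in $K$, and $n=|F|+k\geq d+1$. Let $A$ be the event that some base $B$ with $F\subset B\subset X$ is $v$-thin in $K$. Then
\[
\E\deg_d(X)\geq(n-d)(1-kv)\,\P(A).
\]
\end{lemma}

\begin{proof}
Order the bases containing $F$ lexicographically by their indices. On $A$, let $B$ be the first $v$-thin one, and let $Z_j$ count the simplices $[B,z]$, $z\in X\setminus B$, that have $Y_j$ in their interior. Outside $A$ put $Z_j=0$. The points of $F$ are vertices of all these simplices, so
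\begin{equation}\label{eq:block}
\deg_d(X)\geq(n-d)\ind(A)-\sum_{j=1}^kZ_j .
\end{equation}
Let $A_j\subset A$ be the event that some $v$-thin base contains $F$ but not $Y_j$, and let $B_j$ be the first such base. If $Y_j$ is interior to $[B,z]$, then it is not a vertex, so $A_j$ occurs, $B=B_j$ and $z\neq Y_j$. Hence
\[
Z_j\leq\ind(A_j)\sum_{z\in X\setminus(B_j\cup\{Y_j\})}\ind\bigl(Y_j\in[B_j,z]\bigr).
\]
The event $A_j$ and the simplices on the right are determined by the points other than $Y_j$. Integrating over $Y_j$ first, we get $\E Z_j\leq(n-d)v\,\P(A_j)\leq(n-d)v\,\P(A)$. Now take expectations in \eqref{eq:block}.
\end{proof}

\subsection{Proof of Theorem \ref{th:abs}: an absolute constant}

Condition on the set $F$ of the first $d-2$ points of $\X_n$, which is almost surely affinely independent. There remain $k=n-d+2\geq3$ random points. Apply Lemma~\ref{le:colour} with $m=16k$, and let $p_1,\dots,p_M$ be the probabilities of the $M=1536k^2$ colours. By Maclaurin's inequality \cite[Theorem 52]{HLP}, the $k$-th elementary symmetric polynomial $e_k$ of $M$ nonnegative numbers with sum one is at most $\binom MkM^{-k}$. So the $k$ points receive distinct colours with probability
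\[
k!\,e_k(p_1,\dots,p_M)\leq\prod_{i=1}^{k-1}\Bigl(1-\frac iM\Bigr)\leq e^{-k(k-1)/(2M)}\leq e^{-1/4608}<1-\frac1{5000}.
\]
Two points of the same colour complete $F$ to a $\frac1{2k}$-thin base. Lemma~\ref{le:delete} therefore bounds the conditional expectation of $\deg_d(\X_n)$ from below by $(n-d)\cdot\frac12\cdot\frac1{5000}$. Averaging over $F$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{th:sharp}: the case $d\geq3$}

Let $K$ have volume one and diameter $D$, and let $n\geq2d$. Enclose $K$ in a cube of side $D$ and cut this into $L^d$ cubes of side $s=D/L$, where $L=\lfloor(n/(2d))^{1/d}\rfloor$. Condition on which small cube each point of $\X_n$ falls into. The points remain independent, and those in a cube $Q$ are uniform in $K\cap Q$. Within each cube, group the points into disjoint bases in the order of their indices. At most $dL^d\leq n/2$ points are left over, so we obtain at least $n/(2d)$ independent bases.

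Let $B\subset Q$ be one of them, and put $m=\lceil n^{2/5}\rceil$. Given the first $d-2$ points of $B$, apply Lemma~\ref{le:colour} to these points and the convex body $Q$. By the Cauchy--Schwarz inequality, the last two points have the same colour with probability at least $1/(6m^2)$, and then $B$ is $(8/m)$-thin in $Q$. Some point of $Q$ has distance at least $s/2$ from the hyperplane spanned by $B$, whereas all points of $K$ have distance at most $D$ from it. So in this case $B$ is $v$-thin in $K$, with
\[
v=\frac{2D}s\cdot\frac{8s^d}m=O\bigl(n^{-1+1/d-2/5}\bigr).
\]
For $d\geq3$ we have $nv\to0$. The probability that none of our bases is $v$-thin in $K$ is at most $\exp(-n/(12dm^2))$. This bound tends to zero and remains valid when the conditioning is removed. Lemma~\ref{le:delete} with $F=\emptyset$ now gives $\E\deg_d(\X_n)\geq(1-o(1))n$. \qed

\end{document}
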